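\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newenvironment{protocol}[1]{\begin{quote}\textbf{Protocol} #1\\
\textsc{Inputs:} a subgroup $H$ for Alice, an element $y$ for Bob.
\begin{enumerate}\setlength{\itemsep}{0pt}}{\end{enumerate}\end{quote}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MEMB}{\mathrm{MEMB}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\Heis}{\mathsf{Heis}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Tight Bounds on the One-Way Communication Complexity\\ of Subgroup Membership}
\author{Claude}
\date{Autonomous unpublished manuscript}

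\begin{document}
\maketitle

\begin{abstract}
In the subgroup membership problem, Alice holds a subgroup $H$ of a finite group $G$ and sends one message to Bob, who must decide whether his element lies in $H$. Aaronson, Le Gall, Russell and Tani solved it with $O(d_{\max}\log|G|)$ classical bits, where $d_{\max}$ is the largest dimension of an irreducible complex representation of $G$. We prove the following for bounded-error protocols and all finite groups.
\begin{enumerate}
\item $O(\log|G|\cdot t\log t)$ bits suffice, where $t=2+\log d_{\max}/\log\log|G|$.
\item The complexity lies between $\Omega(\kappa(G))$ and $O(\kappa(G)+\log^{3/2}|G|)$, where $\kappa(G)\le4\log^2d_{\max}$ is an explicit invariant of the Sylow $2$-subgroup of $G$.
\item The term $\log^{3/2}|G|$ is optimal: it is attained by groups of odd order, for which $\kappa(G)=0$.
\end{enumerate}
\end{abstract}

\section{Introduction}

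\paragraph{Background}
Write $R^1(f)$ and $Q^1(f)$ for the classical and quantum one-way communication complexities of a Boolean function $f$, with error $1/3$ and without shared randomness or entanglement. Whether they can differ asymptotically for a total function was open until recently, when Gavinsky~\cite{Gav} obtained a quadratic gap. This paper determines which groups make a long-standing candidate for such a gap classically hard.

\paragraph{The subgroup membership function}
For a subgroup $H$ and an element $y$ of a finite group $G$, let $\MEMB_G(H,y)=1$ if and only if $y\in H$. Sending generators of $H$ gives $R^1(\MEMB_G)=O(\log^2|G|)$, while a test of Watrous~\cite{Wat} gives $Q^1(\MEMB_G)=O(\log|G|)$. Aaronson, Le Gall, Russell and Tani~\cite{ALRT} proved
\begin{equation}\label{eq:old}
R^1(\MEMB_G)=O(d_{\max}\log|G|)
\end{equation}
and conjectured that some groups require $\Omega(\log^2|G|)$ bits. Gavinsky's function is a restriction of $\MEMB_G$ for an extraspecial $2$-group (see Section~\ref{sec:heis}), so his theorem confirms the conjecture. A related quadratic bound, for exact simulation of stabilizer circuits, is due to Karanjai, Wallman and Bartlett~\cite{KWB}. Anselm, Kundu, Lalonde and Nayak~\cite{AKLN} used membership in small subgroups to separate communication with and without entanglement. These lower bounds concern particular groups. For a general group, \eqref{eq:old} beats the trivial protocol only when $d_{\max}=o(\log|G|)$.

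\paragraph{Overview of our results}
Our main result is stated in terms of the following invariant. A \emph{section} of $G$ is a quotient of a subgroup of $G$.

\begin{definition}
A \emph{Heisenberg section} of $G$ is a section $S$ that is a $2$-group whose commutator subgroup is cyclic and central. Let $\kappa(G)$ be the maximum of $\log_2|V\otimes_\Z V|$, where $V=S/Z(S)$, over all Heisenberg sections $S$.
\end{definition}

For instance, an extraspecial group of order $2^{2r+1}$ has $\kappa=4r^2$, and a group with abelian Sylow $2$-subgroups has $\kappa=0$.

\begin{itemize}
\item We replace the factor $d_{\max}$ in~\eqref{eq:old} by $t\log t$, where $t=2+\log d_{\max}/\log\log|G|$ (Theorem~\ref{th:small}). So $O(\log|G|)$ bits suffice whenever $d_{\max}$ is polylogarithmic in $|G|$; the bound~\eqref{eq:old} gives this for constant $d_{\max}$. The new factor is always $O(1+\log d_{\max})$. That weaker estimate can also be obtained by combining~\cite{ALRT} with Aaronson's simulation of quantum messages~\cite{Aar}.

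\item For every finite group we prove (Theorems~\ref{th:upper} and~\ref{th:lower})
\[
\Omega(\kappa(G))\ \le\ R^1(\MEMB_G)\ \le\ O\bigl(\kappa(G)+\log^{3/2}|G|\bigr).
\]
This determines the complexity, up to a constant factor, whenever it exceeds a fixed multiple of $\log^{3/2}|G|$. It implies $R^1(\MEMB_G)=O(\log^2d_{\max}+\log^{3/2}|G|)$. It also shows that $\Omega(\log^2|G|)$ bits are needed exactly when $G$ has an extraspecial $2$-section of order $|G|^{\Omega(1)}$.

\item The additive term is best possible. Unitriangular groups over $\F_3$ have $\kappa=0$ and require $\Omega(\log^{3/2}|G|)$ bits (Theorem~\ref{th:odd}). Hence the worst case over groups of odd order is $\Theta(\log^{3/2}|G|)$.
\end{itemize}

We do not determine the complexity of every group below the threshold $\log^{3/2}|G|$, and we do not claim that the factor $t\log t$ is optimal throughout its range. The upper bounds use the classification of finite simple groups, through facts (F1)--(F3) below.

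\section{Preliminaries}

Logarithms are binary. Throughout, $n=\log|G|$ and $\lambda=\lceil\sqrt n\rceil$, and we may assume that $n$ is large. We write $x^g=g^{-1}xg$, $[x,g]=x^{-1}x^g$ and $K'=[K,K]$. If $S$ is a section of $G$, then $R^1(\MEMB_S)\le R^1(\MEMB_G)$. All our protocols have perfect completeness and reject non-members with probability at least $1/4$, so four repetitions give error below $1/3$.

\paragraph{Facts from group theory}
An abelian chief factor $W$ of a group is an irreducible module for it, and $d_W$ denotes its dimension over its endomorphism field. We use the following known results.
\begin{enumerate}
\item[(F1)] Every finite simple group is generated by two elements (see~\cite{AG}).
\item[(F2)] $G$ has an abelian normal subgroup of index $d_{\max}^{O(1)}$. (Gluck~\cite{Glu} gives an abelian subgroup, and by~\cite{CD} normality costs at most squaring the index.)
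\item[(F3)] If the least number of generators of a finite group $K$ is $d\ge3$, then one of the following holds: $K/K'$ needs $d$ generators; some noncentral abelian chief factor $W$ occurs, up to isomorphism, more than $(d-3)d_W$ times in a chief series; or a chief series has more than $60^{d-3}/2$ nonabelian factors. (This is the crown theorem of Dalla Volta and Lucchini~\cite[Theorems 1.4 and 2.7]{DVL}, with the cohomology bound of~\cite{AG} and the bound of~\cite{DL} on the conditional probability of generation.)
\item[(F4)] If $P$ is nilpotent, $L\le P$ and $L'[P',P]=P'$, then $L'=P'$ (see~\cite{Sims} and~\cite[Chapter 3]{BNV}).
\item[(F5)] A group of odd order and nilpotency class at most two is an abelian group under $g\oplus h=gh[h,g]^{1/2}$, and its subgroups are $\oplus$-subgroups (Baer~\cite{Baer}).
\end{enumerate}

\paragraph{Random characters}
As in~\cite{ALRT}, Alice will send a random character.

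\begin{proposition}\label{pr:char}
Let $A$ be an abelian normal subgroup of a finite group $\Gamma$, and let $H\le\Gamma$. Choose $\chi\colon A\to\Q/\Z$ uniformly among the homomorphisms vanishing on $H\cap A$. Let $K_\chi$ be the largest normal subgroup of $HA$ inside $\ker\chi$. Then $HK_\chi/K_\chi$ is a complement to $A/K_\chi$ in $HA/K_\chi$, and each $y\notin H$ lies outside $HK_\chi$ with probability at least $1/2$.
\end{proposition}
\begin{proof}
The subgroup $H\cap A$ is normal in $HA$, so it lies in $K_\chi$, and $HK_\chi\cap A=K_\chi$. If $y\notin HA$ there is nothing more to prove. Otherwise $y=ha$ with $h\in H$ and $a\in A\setminus H$. Then $y\in HK_\chi$ forces $\chi(a)=0$, which has probability at most $1/2$.
\end{proof}

\section{Algorithms for groups with small representations}

Fix an abelian normal subgroup $A$ as in (F2).

\begin{protocol}{\textsc{Small-Rep}$(G)$}
\item Alice sends $Q=HA/A$ and a character $\chi$ chosen as in Proposition~\ref{pr:char}.
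\item Alice sends the name of $HK_\chi/K_\chi$ among the complements to $A/K_\chi$ in $HA/K_\chi$.
\item Bob accepts if and only if $y\in HK_\chi$.
\end{protocol}

\begin{theorem}\label{th:small}
$R^1(\MEMB_G)=O(\log|G|\cdot t\log t)$, where $t=2+\log d_{\max}/\log\log|G|$.
\end{theorem}
\begin{proof}
Proposition~\ref{pr:char} gives correctness. Put $k=\log|G:A|$. By (F2) it suffices to prove the bound with $t=2+k/\log n$. Step~1 costs $O(k^2+n)$ bits. This is $O(nt\log t)$, since $k\le n$, and $t\log t=\Omega(k)$ when $k>\sqrt n$. For Step~2 we count leading terms, as in Macaulay's bound for Hilbert functions.

Complements correspond to cocycles $c\colon Q\to A/K_\chi$, which satisfy $c(gx)=c(g)^x+c(x)$. Multiplication by $|Q|$ takes cocycles to coboundaries, so the cocycles killed by $|Q|$ have index at most $|A|$ among all cocycles. Map these to the functions $f=\chi\circ c$, and call the image $\mathcal V$. For $f\in\mathcal V$ and $g\in Q$, the function $x\mapsto f(gx)-f(x)=\chi(c(g)^x)$ belongs to the group $\mathcal A=\{x\mapsto\chi(a^x):a\in A\}$. It determines $c(g)$, by the definition of $K_\chi$. So Step~2 costs at most $n+\log|\mathcal V|+1$ bits.

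Take a composition series $1=Q_0\lhd\dots\lhd Q_s=Q$, where $s\le k$. By (F1), choose two letters in $Q_i$ that generate $Q_i/Q_{i-1}$. Represent each element of this factor by its least word in these letters, comparing words first by length and then alphabetically. Least words are closed under deleting the first letter. Each $x\in Q$ is uniquely a product $x_s\cdots x_1$ of least words. Put $|x|=\sum_i|x_i|$, and order $Q$ lexicographically, with $x_s$ most significant. For a group $\mathcal X$ of functions on $Q$ let
\[
\mathcal X_x=\{f(x): f\in\mathcal X\text{ and } f(z)=0\text{ for all }z<x\},\qquad\text{so that }|\mathcal X|=\prod_x|\mathcal X_x|.
\]

Suppose that $x_i$ begins with the letter $\ell$, and let $x'$ be obtained by deleting that letter. We claim that $\mathcal V_x\subseteq\mathcal A_{x'}$. Put $w=x_s\cdots x_{i+1}$ and $g=w\ell w^{-1}$, so that $gx'=x$. Let $z<x'$, and let $j$ be the highest position where they differ. If $j>i$, then $gz\in zQ_{j-1}$, because $\ell\in Q_{j-1}\lhd Q_j$. If $j=i$, then $gz$ agrees with $x$ above position $i$, and its $i$th word is at most $\ell z_i<x_i$. If $j<i$, then $gz=wx_iz_{i-1}\cdots z_1$. In each case $gz<x$. So if $f$ vanishes before $x$, then $z\mapsto f(gz)-f(z)$ vanishes before $x'$ and equals $f(x)$ at $x'$. This proves the claim.

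Let $m=\lfloor\log n/(4\log(16t))\rfloor$. For $|x|>m$, distribute $\log|\mathcal V_x|$ among the elements $x'$, giving the fraction $|x_i|/|x|$ to the deletion in position $i$. An element $z$ receives at most
\[
\sum_{i=1}^s\frac{2(|z_i|+1)}{|z|+1}\log|\mathcal A_z|\le\Bigl(2+\frac{2k}{m+1}\Bigr)\log|\mathcal A_z|,
\]
since it receives nothing unless $|z|\ge m$. These terms total $O(nt\log t)$. Next,
\[
\sum_x(16t)^{-|x|}\le(1-1/(8t))^{-k}\le2^{k/(4t)}\le n^{1/4},
\]
so at most $\sqrt n$ elements have $|x|\le m$. As $|\mathcal V_x|\le|Q|$, they contribute at most $k\sqrt n=O(nt)$.
\end{proof}

\section{Algorithms for groups of class two}

Let $S$ be nilpotent of class at most two. Each subgroup of $S$ is the product of its odd part and its $2$-part, so the two parts can be tested separately.

\begin{protocol}{\textsc{Class-Two}$(S)$}
\item For the odd part, Alice sends a random $\oplus$-character vanishing on $H$, and Bob checks that it vanishes on $y$. From now on $S,H,y$ denote the $2$-parts.
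\item Alice applies Proposition~\ref{pr:char} with $A=S'$ and sends $\chi$. The players replace $S,H,y$ by their images modulo $K_\chi$.
\item Alice applies Proposition~\ref{pr:char} with $A=Z(S)$. She sends the character $\psi$ and the subgroup $HK_\psi$, and Bob checks that $y\in HK_\psi$.
\end{protocol}

\begin{proposition}\label{pr:two}
This protocol has perfect completeness, rejects non-members with probability at least $1/4$, and sends $\kappa(S)+O(\log|S|)$ bits.
\end{proposition}
\begin{proof}
Correctness follows from (F5) and Proposition~\ref{pr:char}. After Step~2 the group is a Heisenberg section; let $V$ be its central quotient. Every subgroup of $V$ is the image of an endomorphism, so there are at most $|\mathrm{End}(V)|=|V\otimes V|$ choices for $Q=HZ(S)/Z(S)$. Given $Q$ and $\psi$, the cyclic central subgroup $Z(S)/K_\psi$ has at most $|\mathrm{Hom}(Q,\Q/\Z)|\le|S|$ complements.
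\end{proof}

\section{Algorithms for arbitrary groups}

We reduce the general problem to class two through the following structure theorem.

\begin{theorem}\label{th:cont}
For every finite group $G$ there is a family of $2^{O(n^{3/2})}$ triples $(L,N,S)$ of subgroups, each with $N\lhd S$ and $S/N$ of class at most two, such that every $H\le G$ satisfies $N\le H$ and $H=L(H\cap S)$ for some triple in the family.
\end{theorem}

\begin{protocol}{\textsc{General}$(G)$}
\item Alice sends the name of a triple $(L,N,S)$ for $H$.
\item Bob looks for $l\in L$ with $l^{-1}y\in S$, and rejects if there is none.
\item They run \textsc{Class-Two}$(S/N)$ on $(H\cap S)/N$ and $l^{-1}yN$.
\end{protocol}

Every $y\in H$ passes Step~2. Since $L\le H$, whichever $l$ Bob finds, $y\in H$ if and only if $l^{-1}y\in H\cap S$. Theorem~\ref{th:cont} and Proposition~\ref{pr:two} therefore give our main upper bound.

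\begin{theorem}\label{th:upper}
For every finite group, $R^1(\MEMB_G)=O(\kappa(G)+\log^{3/2}|G|)$.
\end{theorem}

\begin{corollary}
$R^1(\MEMB_G)=O(\log^2d_{\max}+\log^{3/2}|G|)$.
\end{corollary}
\begin{proof}
In a Heisenberg section $S$, an irreducible representation that is faithful on $S'$ has dimension $|V|^{1/2}$. Hence $|V|\le d_{\max}^2$ and $\log|V\otimes V|\le\log^2|V|\le4\log^2d_{\max}$.
\end{proof}

The rest of this section proves Theorem~\ref{th:cont}. All groups in the four propositions below have order at most $2^n$. Call a group \emph{cheap} if it has a generating set of size $O(\lambda)$.

\begin{proposition}\label{pr:index}
If $|H:H_1|\le2^\lambda$, then $H=LH_1$ for a cheap $L\le H$.
\end{proposition}
\begin{proof}
Let $\rho$ be the complex permutation representation on $H/H_1$. Given $L$, let $U$ be the space of $L$-fixed vectors orthogonal to the constants, with projector $\Pi$. Then $\Exp_{h\in H}\tr(\Pi\rho(h))=0$, while $\Re\tr(\Pi\rho(h))\ge2\dim\{u\in U:\rho(h)u=u\}-\dim U$. So adjoining a suitable $h$ to $L$ at least halves $\dim U$. After $\lambda+1$ steps $L$ is transitive.
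\end{proof}

\paragraph{Reduction to nilpotent subgroups}

\begin{proposition}\label{pr:nilp}
Every group $H$ is a product $LC$ of a cheap subgroup and a nilpotent subgroup.
\end{proposition}
\begin{proof}
Let $\nu(H)$ be the sum of $\log|M|$ over the noncentral factors $M$ of a chief series. A subgroup $H_1$ maximizing $\lambda\log|H_1|-\nu(H_1)$ has index at most $2^{n/\lambda}\le2^\lambda$. By Proposition~\ref{pr:index} we may assume $H=H_1$. Suppose that a noncentral abelian chief factor $W$ occurs $a_W$ times. Intersecting a chief series with $C_H(W)$ and using maximality gives
\[
a_W\log|W|\le\nu(H)-\nu(C_H(W))\le\lambda\log|H:C_H(W)|\le\lambda d_W\log|W|.
\]
Thus $a_W\le\lambda d_W$.

\emph{Claim.} There is a set $X\subseteq H$ of size $O(\log n)$ such that, on restriction to $\gen X$, the abelian chief factors of $H$ stay irreducible with the same endomorphism fields, nontrivial ones stay nontrivial, and nonisomorphic ones stay nonisomorphic.

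First let $U_0$ be a subspace of an irreducible module $U$ for a finite group, and put $m=\min(\dim U_0,\dim U/U_0)$. For a random group element $g$, consider the function
\[
D(B)=\dim B+\dim U_0-2\Exp_g\dim(B\cap gU_0)
\]
on subspaces. It is invariant, and $D(B_1+B_2)+D(B_1\cap B_2)\le D(B_1)+D(B_2)$. As in the measuring argument of~\cite{CD}, the sum of its minimizers is an invariant minimizer, hence $0$ or $U$. So $D(U_0)\ge m$, which says that $\dim(U_0+gU_0)-\dim U_0$ has mean at least $m/2$. This increment is at most $m$, so it is at least $m/4$ with probability at least $1/3$.

For a chief factor $W$ of exponent $p$, apply this to the image $U$ of $\F_p[H]$ in $\mathrm{End}_{\F_p}(W)$. It is a simple ring, hence an irreducible $H\times H$-module, and $\dim U\le n^2$. Let $U_0$ be the span of the image of $\gen X$, and add pairs of random elements to $X$. After $O(\log n)$ increments of the above size, $U_0=U$. By the Chernoff and union bounds, $O(\log n)$ pairs achieve this for all $W$ at once. A remaining $\gen X$-isomorphism between two nonisomorphic factors, or between a nontrivial factor and the trivial module, is now unique up to an $H$-automorphism. It commutes only with a proper subgroup of $H$, so each further random element destroys it with probability at least $1/2$. There are $O(n^2)$ pairs to consider, and the claim follows.

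Let $R$ be the last term of the lower central series of $H$, and let $L=\gen XR$. By the claim, the noncentral abelian chief factors of $L$ are those of $H$, with the same $a_W$ and $d_W$. We check that $R\le L'$. Let $B$ be the Sylow $p$-subgroup of $R/R'$ and $T$ the $p'$-part of the nilpotent group $H/R$. Then $B=C_B(T)\times[B,T]$, and $H$ acts on $C_B(T)$ as a $p$-group. Since $[B,H]=B$, we get $C_B(T)=1$. So $R/R'$ contains no central chief factor of $H$, and hence none of $L$. This gives $R\le L'$, and so $X$ generates $L$ modulo $L'$.

By (F3), $L$ is cheap. Finally, let $C$ be minimal with $H=RC$. Then $C\cap R$ lies in the Frattini subgroup of $C$, so $C$ is nilpotent, and $H=LC$.
\end{proof}

\paragraph{Reduction to abelian sections}
The use of alternating forms together with (F4) goes back to Sims~\cite{Sims}.

\begin{proposition}\label{pr:ab}
Every nilpotent group $C$ has subgroups $L$ and $N\le H_1$, with $L$ and $N$ cheap, such that $C=LH_1$ and $H_1'\le N$.
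\end{proposition}
\begin{proof}
Choose $H_1\le C$ maximizing $\lambda\log|H_1|-\log|H_1'|$. Its index is at most $2^\lambda$, so Proposition~\ref{pr:index} provides $L$. Each Sylow subgroup $P$ of $H_1$ satisfies $|P':P_2'|\le|P:P_2|^\lambda$ for all $P_2\le P$. It suffices to find a cheap subgroup of each $P$ containing $P'$, since a direct product of $d$-generated groups of coprime orders is $d$-generated.

Let $P$ be a $p$-group and $E=P/P'P^p$. Taking commutators identifies the dual of $P'/(P')^p[P',P]$ with a space $\mathcal S$ of alternating forms on $E$, where $|\mathcal S|\le2^n$. We say that a form \emph{vanishes on} a subspace if its restriction to the subspace is zero. By the choice of $H_1$,
\begin{equation}\label{eq:stable}
\text{at most $p^{\lambda s}$ forms of $\mathcal S$ vanish on any given subspace of codimension $s$.}
\end{equation}
We shall find $O(\lambda)$ vectors such that no nonzero form of $\mathcal S$ vanishes on their span. Their lifts generate a group $N$ with $N'(P')^p[P',P]=P'$. As $(P')^p$ lies in the Frattini subgroup of $P'$, (F4) then gives $N'=P'$.

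First take random $x_1,\dots,x_r,y_1,\dots,y_r\in E$, with $r=4\lambda$. If $\omega$ has rank at least $r$, the functionals $\omega(x_i,\cdot)$ span dimension $s$ with probability at most $\binom rsp^{-(r-s)^2}$. So all $\omega(x_i,y_j)$ vanish with probability at most
\[
\sum_s\binom rsp^{-(r-s)^2-rs}\le2^{r-3r^2/4}<2^{-n}.
\]
Fix a choice for which all forms of $\mathcal S$ vanishing on the span have rank below $r$. They form a subspace $\mathcal S_1$.

Next, a linear space of alternating forms of maximum rank $\rho$ vanishes on a common subspace of codimension at most $2\rho$. To see this, take a member $\omega$ of rank $b>0$, with radical $E_1$. Suppose that a member $\omega'$ is nondegenerate on a subspace $U\le E_1$. Its orthogonal complement $U^\perp$ is the same for $\omega'$ and $\omega'+\omega$, and $\omega$ has rank $b$ on $U^\perp$. So one of $\omega'$ and $\omega'+\omega$ has rank at least $\dim U+b/2$. Thus the maximum rank on $E_1$ is at most $\rho-b/2$, and induction applies.

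So $\mathcal S_1$ vanishes on a subspace $E_2$ with a complement $Y$ of dimension $j\le2r$. Add a basis of $Y$ to our vectors. If a nonzero $\omega\in\mathcal S_1$ also vanishes on $Y$, then $Y_\omega=\{y\in Y:\omega(y,E_2)=0\}$ has some codimension $s\ge1$ in $Y$, and $\omega$ vanishes on $E_2+Y_\omega$. By~\eqref{eq:stable} there are at most $p^{(j+\lambda)s}$ such forms for each $s$. A random $z\in E_2$ has $\omega(Y,z)=0$ with probability $p^{-s}$. After adding $j+\lambda+2$ random vectors of $E_2$, the expected number of surviving nonzero forms is at most $\sum_{s\ge1}p^{-2s}<1$.
\end{proof}

\paragraph{Enclosing an abelian subgroup}

\begin{proposition}\label{pr:enclose}
Every group $\Gamma$ has a family of $2^{O(n\lambda)}$ subgroups of class at most two such that each abelian subgroup $A\le\Gamma$ lies in one of them.
\end{proposition}
\begin{proof}
We construct such a subgroup $S\ge A$ from a list of $O(\lambda)$ elements of $A$.

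\medskip\noindent\textbf{Making the normal closure abelian.}
Let $K^{(r)}$ be the centralizer in $\Gamma$ of $r$ independent uniform elements of $A$, and put $\phi(r)=\Exp\log|K^{(r)}|$. For $h,h'\in A\le K$, let $\pi_K(h,h')=|C_K(h')C_K(h)|/|K|$. The formula for the size of a product of two subgroups gives
\[
\phi(r)-2\phi(r+1)+\phi(r+2)=\Exp\log\bigl(1/\pi_{K^{(r)}}(h,h')\bigr),
\]
where $h,h'\in A$ are also uniform. The function $\phi$ is nonincreasing with values in $[0,n]$. If the displayed quantity exceeded $1/25$ for all $r<8\lambda$, then $\phi(0)-\phi(8\lambda)\ge64\lambda^2/50>n$. Hence the centralizer $K$ of some set of at most $8\lambda$ elements of $A$ satisfies $\Exp(1-\pi_K)\le1/25$.

Let $\mu$ be the uniform measure on $K$, and let $\sigma=\mu\{g:[A,A^g]\ne1\}$. We show that $\sigma=0$. If $g\in C_K(h')C_K(h)$, then $h$ commutes with $(h')^g$. If $[A,A^g]\ne1$, then they fail to commute for at least a quarter of the pairs $h,h'$. Thus $\sigma\le4/25$.

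Now put $D(h)=\{g\in K:[h,A^g]\ne1\}$. Then $\mu(D(h))\le\sigma$ and $D(h^k)=D(h)k$. Each $g$ counted by $\sigma$ lies in $D(h)$ for at least half of the $h\in A$, so $\Exp\mu(D(h)\cap D(h'))\ge\sigma/4$. For $k=c'c$ with $c'\in C_K(h')$ and $c\in C_K(h)$, we have $D(h)\cap D(h')k=(D(h)\cap D(h'))c$. Therefore
\[
\pi_K(h,h')\,\mu(D(h)\cap D(h'))\le\Exp_{k\in K}\mu(D(h)\cap D(h')k)\le\sigma^2.
\]
Averaging gives $\sigma/4\le\sigma^2+\sigma/25\le\sigma/5$, so $\sigma=0$. The normal closure $B$ of $A$ in $K$ is therefore abelian.

\medskip\noindent\textbf{Capturing the commutators.}
While some $h\in A$ has $|K:C_K(h)|>2^\lambda$, replace $K$ by $C_K(h)$. This stops within $\lambda$ steps, at a group $K_0$. Put $I_0=1$. As long as possible, choose $h_i\in A$ with $[h_i,K_{i-1}]\not\le I_{i-1}$, and set
\[
K_i=C_{K_{i-1}}(h_i),\qquad I_i=I_{i-1}[h_i,K_{i-1}].
\]
Each $I_i$ is a subgroup of $B$ normalized by $K_{i-1}$. Let $p_i$ be the probability that $[h,g]\in I_i$ for uniform $h\in A$ and $g\in K_i$. Then $p_0\ge2^{-\lambda}$, and we claim that $p_{i-1}\le\frac34p_i$.

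For fixed $h$, the elements $g\in K_{i-1}$ with $[h,g]\in I_i$ form a subgroup. So $\Pr([h,g]\in I_i)\le p_i$ when $g$ is uniform in any subgroup between $K_i$ and $K_{i-1}$. One such subgroup is $K^*=\{g\in K_{i-1}:[h_i,g]\in I_{i-1}\}$, which has index at least two in $K_{i-1}$. For fixed $g$, the map $h\mapsto[h,g]$ is a homomorphism from $A$ to $B$. If $g\notin K^*$, the preimage of $I_{i-1}$ is a proper subgroup of the preimage of $I_i$, as $h_i$ shows. Hence, with $g$ uniform in $K_{i-1}$,
\[
p_{i-1}\le\tfrac12\Pr\bigl([h,g]\in I_i\bigr)+\tfrac12\Pr\bigl(g\in K^*,\ [h,g]\in I_i\bigr)\le\tfrac12p_i+\tfrac14p_i .
\]

So the process stops at some $r\le3\lambda$, and then $[A,K_r]\le I_r$. Define
\[
S=\gen{x\in K_r:\ [x,K_r]\le I_r\text{ and }[x,I_r]=1}.
\]
This group contains $A$. Commutators of its generators lie in $I_r$ and so are central in $S$; thus $S$ has class at most two. It is determined by the $O(\lambda)$ elements defining $K_0$ and by $h_1,\dots,h_r$.
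\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
Apply Propositions~\ref{pr:nilp} and~\ref{pr:ab}, and let $L$ be generated by the two cheap left factors. Then $H=LH_1$ and $H_1'\le N\le H_1$, with $L$ and $N$ cheap. There are $2^{O(n\lambda)}$ choices of $L$ and $N$. Apply Proposition~\ref{pr:enclose} to the abelian subgroup $H_1/N$ of $N_G(N)/N$, and let $S$ be the preimage of the resulting group.
\end{proof}

\section{Lower bounds from Heisenberg sections}\label{sec:heis}

In this section $N$ is a power of two. The group $\Heis_r(\Z_N)$ is $\Z_N^r\times\Z_N^r\times\Z_N$ with the product
\[
(x,z,c)(x',z',c')=(x+x',\,z+z',\,c+c'+x\cdot z').
\]
For a quadratic form $q(x)=\sum_{i\le j}q_{ij}x_ix_j$, define $M_q$ by $q(x+w)=q(x)+q(w)+w\cdot M_qx$. Then $H_q=\{(x,M_qx,q(x)):x\in\Z_N^r\}$ is a subgroup. For $N=2$, testing $(x,z,0)\in H_q$ is Gavinsky's function. The next proposition extends his estimate to all $N$. The expansion of a moment over isotropic row spaces is as in~\cite{Gav}. The restriction to tuples independent modulo $2$ is what yields the additional factor $\log N$.

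\begin{proposition}\label{pr:moment}
There is a constant $c_0>0$ with the following property. Let $r\ge1000$ and $B\colon\Heis_r(\Z_N)\to[0,1]$, and put
\[
b(x,z,c)=B(x,z,c)-B(x,z,c+N/2),\qquad F_B(q)=\Exp_xb(x,M_qx,q(x)).
\]
Then $\Pr_q[F_B(q)\ge1/6]\le N^{-c_0r^2}$.
\end{proposition}
\begin{proof}
Only odd frequencies in $c$ occur in $b$, so Fourier expansion in $(z,c)$ gives
\[
b(x,M_qx,q(x))=\sum_{m\text{ odd}}\sum_w\hat b_m(x,w)\,e^{2\pi im(q(x+w)-q(w))/N},\qquad\sum_{x,w}|\hat b_m(x,w)|^2\le N^r.
\]
Let $t=\lfloor r/1000\rfloor$. Write $F_B(q)^t$ as an average over $x_1,\dots,x_t$, and obtain $\Phi(q)$ by replacing with zero the terms in which these vectors are dependent modulo $2$. Then $|\Phi-F_B^t|\le2^{t-r}$, so $F_B\ge1/6$ implies $\Phi\ge6^{-t}/2$.

Expand $\Exp_q\Phi^2$ over $(m_i,x_i,w_i)_{i\le2t}$, and fix the $m_i$. For each $l\le r$, the $l$th coordinates of the $x_i,w_i$ form a \emph{row} in $(\Z_N^2)^{2t}$. A term survives the average over $q$ only if the span $T$ of the rows is totally isotropic for the unimodular symmetric form
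\[
\gen{(\xi,\eta),(\xi',\eta')}=\sum_{i\le2t}m_i(\xi_i\xi_i'+\xi_i\eta_i'+\eta_i\xi_i').
\]
By independence modulo $2$, there are $v_1,\dots,v_t\in T$ with $\xi_i(v_j)=\delta_{ij}$ for $i,j\le t$.

For $I\subseteq[2t]$, let $T_I$ consist of the elements of $T$ supported on $I$. Isotropy gives $|T_I|\le N^{|I|}$. Let $\rho_I$ be the rank modulo $2$ of the Gram matrix of the projections of $v_1,\dots,v_t$ to $I$. Some $\rho_I$ of these projections span a unimodular summand, and $T_I$ is isotropic in its orthogonal complement. Hence
\begin{equation}\label{eq:cut}
|T_I|\,|T_{I^c}|\le N^{2t-\rho_I/2}.
\end{equation}

We claim that $\rho_I\ge t/5$ for some $I$. Let $W_{ij}=\eta_i(v_j)\bmod2$ for $i,j\le t$. Take disjoint $I,J\subseteq[t]$, of the largest possible common size $s$, with $W_{IJ}$ invertible. The Gram matrix for $I$ contains $W_{IJ}$, so we are done if $s\ge t/5$. Otherwise let $R=[t]\setminus(I\cup J)$. By maximality, $W_{RR}$ agrees off the diagonal with $\Lambda=W_{RJ}W_{IJ}^{-1}W_{IR}$. The Gram matrix for $[t]$ is $\mathrm{Id}+W+W^{\mathsf T}$, and its restriction to $R$ is $\mathrm{Id}+\Lambda+\Lambda^{\mathsf T}$. So $\rho_{[t]}\ge t-4s\ge t/5$.

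Fix an $I$ as in the claim. The sum of $\prod_i|\hat b_{m_i}(x_i,w_i)|$ over all arrays with rows in $T$ is a bilinear form in the products over $I$ and over $I^c$. Its $0/1$ matrix has row sums at most $|T_{I^c}|^r$ and column sums at most $|T_I|^r$. By Cauchy--Schwarz and~\eqref{eq:cut}, the sum is at most
\[
(|T_I||T_{I^c}|)^{r/2}\prod_i\|\hat b_{m_i}\|_2\le N^{2tr-tr/20}.
\]
There are at most $N^{2t}$ choices of the $m_i$ and $N^{16t^2}$ choices of $T$, and the average over the $x_i$ contributes $N^{-2tr}$. So $\Exp\Phi^2\le N^{2t+16t^2-tr/20}\le N^{-tr/40}$. By Markov's inequality the required probability is at most $4\cdot36^tN^{-tr/40}\le N^{-tr/60}$.
\end{proof}

Now let $S$ be a Heisenberg section. The commutator is a nondegenerate alternating form on $V=S/Z(S)$ with values in a cyclic group. So $V$ is an orthogonal sum of planes $\Z_{2^{a_i}}^2$, generated by the images of elements $x_i,y_i$ with $[x_i,y_i]$ of order $2^{a_i}$. Order them so that $a_1\ge a_2\ge\cdots$, and extend the sequence by zeros.

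\begin{proposition}\label{pr:embed}
Let $I_s$ be disjoint sets of at least three indices each, and let $1\le\alpha_s\le\min_{i\in I_s}a_i$. Then some section of $S$ contains commuting copies of the groups $\Heis_{|I_s|-2}(\Z_{2^{\alpha_s}})$.
\end{proposition}
\begin{proof}
Put $N_s=2^{\alpha_s}$. For $i\in I_s$, replace $x_i$ by a power so that $[x_i,y_i]$ is a fixed element of order $N_s$. Let $S_1$ be generated by all these pairs. Factor out the kernel of a character of $Z(S_1)$ that is faithful on $S_1'$. The image $Z$ of $Z(S_1)$ is cyclic, and it contains $x_i^{N_s}$ and $y_i^{N_s}$ for $i\in I_s$.

Fix $s$. As $Z$ is a cyclic $2$-group, one of the powers $x_i^{N_s}$, say $x_j^{N_s}$, generates the others. Multiply the other $x_i$ by powers of $x_j$ to make $x_i^{N_s}=1$, and discard the pair $x_j,y_j$. Do the same for the remaining $y_i$. The $|I_s|-2$ pairs left satisfy the defining relations of the Heisenberg group. The resulting homomorphism is injective on the center, and hence injective.
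\end{proof}

\begin{theorem}\label{th:lower}
For every finite group, $R^1(\MEMB_G)=\Omega(\kappa(G))$.
\end{theorem}
\begin{proof}
Let $S$ attain $\kappa(G)$, and let $s_0$ be a large constant. Use the blocks $I_s=(2^s,2^{s+1}]$ with $\alpha_s=a_{2^{s+1}}$, for all $s\ge s_0$ with $\alpha_s\ge1$. Then
\[
\kappa(G)=4\sum_i(2i-1)a_i=O\Bigl(a_1+\sum_s4^s\alpha_s\Bigr).
\]

We first show that $R^1(\MEMB_G)=\Omega(a_1)$. In the section $\Z_{2^{a_1}}^2$, give Alice $\gen{(1,m)}$. If Bob knows $m'=m\bmod2^j$, he learns the next bit of $m$ by testing $2^{a_1-j-1}(1,m')$. This is the augmented index problem, which needs $\Omega(a_1)$ bits~\cite{MNSW}.

For the sum, use Proposition~\ref{pr:embed} and give Alice $H=\prod_sH_{q_s}$, with independent uniform forms $q_s$. The only element of $H$ commuting with all the copies is $1$. So adding $N_s/2$ to the last coordinate of a member of $H_{q_s}$ gives a non-member of $H$.

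Consider a protocol with $\ell$-bit messages. Call $s$ \emph{good} for a message if $F_B(q_s)\ge1/6$, where $B$ is Bob's acceptance probability on the $s$th copy. For the message actually sent, $F_B(q_s)$ has mean at least $1/3$ and is at most $1$, so $s$ is good with probability at least $1/5$. Put $w_s=c_0\alpha_s(2^s-2)^2$, which is at least $10$ if $s_0$ is large, and let $W$ be the sum of $w_s$ over the good $s$. For any fixed message, independence and Proposition~\ref{pr:moment} give $\Exp2^W\le2^b$, where $b$ is the number of blocks. Summing over messages, $\Exp2^W\le2^{\ell+b}$ for the message sent. By Jensen's inequality,
\[
\ell\ge\Exp W-b\ge\sum_s(w_s/5-1)\ge\sum_sw_s/10.\qedhere
\]
\end{proof}

\begin{corollary}
A family of groups has $R^1(\MEMB_G)=\Omega(\log^2|G|)$ if and only if its large members have extraspecial $2$-sections of order $|G|^{\Omega(1)}$.
\end{corollary}
\begin{proof}
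By Theorems~\ref{th:upper} and~\ref{th:lower}, the first condition is equivalent to $\kappa(G)=\Omega(n^2)$. A large extraspecial section implies this. Conversely, it forces some $V$ to have $\Omega(n)$ planes, and we apply Proposition~\ref{pr:embed} with one block and $\alpha=1$.
\end{proof}

\section{Lower bounds for groups of odd order}

Let $\UT_m(\F_3)$ be the group of $m\times m$ upper unitriangular matrices over $\F_3$.

\begin{theorem}\label{th:odd}
For $G=\UT_m(\F_3)$, we have $R^1(\MEMB_G)=\Theta(m^3)=\Theta(\log^{3/2}|G|)$.
\end{theorem}

The upper bound is Theorem~\ref{th:upper}. For the lower bound we make Bob predict a cubic function. Each triple of Alice's generators will give six values of a trilinear form. A legal input makes the six equal, which is five conditions. We show that agreeing with a fixed strategy of Bob imposes an essentially independent sixth condition.

\paragraph{The hard inputs}
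Let $\mathcal A$ be the algebra of strictly upper triangular $4\times4$ block matrices with $k\times k$ blocks over $\F_3$, modulo the corner blocks of trace zero. Let $\zeta$ be the class of a corner block of trace one. Let $Y$ be the space of superdiagonal elements $x=(x^{(1)},x^{(2)},x^{(3)})$. For $x,y,z\in Y$,
\[
xyz=\theta(x,y,z)\zeta,\qquad\text{where }\theta(x,y,z)=\tr(x^{(1)}y^{(2)}z^{(3)}).
\]
Let $F$ be the free group of class two and exponent three on $t_1,\dots,t_j$. It embeds in $\UT_{2j+1}(\F_3)$: use blocks of sizes $j,1,j$, and give $t_a$ the superdiagonal blocks $e_a$ and $e_a^{\mathsf T}$. Take $k=\lfloor m/5\rfloor$ and $j=\lfloor k/C\rfloor$ for a large constant $C$. For large $m$, the group $F\times(1+\mathcal A)$ is then a section of $G$.

Call a linear map $X\colon\F_3^j\to Y$ \emph{admissible} if $\theta$ is symmetric on its image and $\theta(Xe_a,Xe_a,Xe_a)=0$ for all $a$. Given the first two components of $X$, these are at most $5\binom j3+2j^2$ homogeneous linear conditions on the third. So for large $j$,
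\begin{equation}\label{eq:adm}
\Pr[X\text{ is admissible}]\ge3^{-0.84j^3}.
\end{equation}

Put $E(x)=1+x+x^2/2$. For $x,y,z$ in the image of an admissible $X$, symmetry gives $(xy-yx)z=z(xy-yx)=0$. Multiplying out,
\begin{align}
[E(x),E(y)]&=1+xy-yx,\nonumber\\
E(x)E(y)[E(x),E(y)]&=E(x+y)+\tfrac12\bigl(\theta(x,x,y)+\theta(x,y,y)\bigr)\zeta.\label{eq:baer}
\end{align}
Also $E(Xe_a)^3=1$. So the $E(Xe_a)$ generate a group of class at most two and exponent dividing three, and $t_a\mapsto E(Xe_a)$ defines a homomorphism $\varphi_X\colon F\to1+\mathcal A$. Alice receives its graph.

In exponent three, the operation of (F5) is $g\oplus h=gh[g,h]$. For $u\in\F_3^j$ let $t(u)=\bigoplus_au_at_a$. By~\eqref{eq:baer}, $\varphi_X(t(u))=E(Xu)+f_X(u)\zeta$, where $f_X(u+v)-f_X(u)-f_X(v)$ is the coefficient of $\zeta$ in~\eqref{eq:baer} for $x=Xu$ and $y=Xv$. Hence
\begin{equation}\label{eq:third}
\partial f_X(u,v,w)=\theta(Xu,Xv,Xw),
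\end{equation}
where $\partial f(u,v,w)=f(u+v+w)-f(u+v)-f(u+w)-f(v+w)+f(u)+f(v)+f(w)$. If Bob knows $u$ and $Xu$, he can find $f_X(u)$ by testing $(t(u),E(Xu)+c\zeta)$ for the three values of $c$.

\paragraph{Two estimates}
Let $\omega=e^{2\pi i/3}$. The box norm~\cite{Gow} of a function $\Phi$ of $d$ variables is defined as follows. Choose two independent values for each variable, and multiply the $2^d$ resulting values of $\Phi$, conjugating those of odd parity. The mean of this product is $\|\Phi\|_\square^{2^d}$. Multiplying $\Phi$ by a function of modulus one that omits a variable does not change the norm. For $\pi\in S_3$, let $\theta^\pi$ be $\theta$ with its arguments permuted by $\pi$.

\begin{proposition}\label{pr:box}
Let $0\ne\xi\in\F_3^{S_3}$, and put $\tau=\sum_\pi\xi_\pi\theta^\pi$ and $s=\sum_\pi\xi_\pi$. For every $\beta\colon Y\to\F_3$,
\[
\bigl\|\omega^{\tau(x,y,z)-s\beta(x+y+z)}\bigr\|_\square^8\le2^k3^{-k^2/8}.
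\]
\end{proposition}
\begin{proof}
Let $\tau'$ be any combination of the $\theta^\pi$ with a nonzero coefficient. Restricting its first two arguments to suitable single blocks isolates that term. So $\rank\tau'(\cdot,\cdot,w)\ge k\rank w^{(i)}$ for a fixed $i$, and
\begin{equation}\label{eq:rank}
\Exp_w3^{-\rank\tau'(\cdot,\cdot,w)/4}\le\sum_r\binom kr3^{-(k-r)^2-kr/4}\le2^k3^{-k^2/8}.
\end{equation}
If $s=0$, the eighth power of the norm is $\Exp_w3^{-\rank\tau(\cdot,\cdot,w)}$, and we are done.

If $s\ne0$, then $\xi$ is not constant, because $6=0$ in $\F_3$. After permuting the variables, we may therefore apply~\eqref{eq:rank} to $\tau'(u,v,w)=\tau(u,v,w)-\tau(v,u,w)$. The eighth power of the norm is the mean of $\omega^{\tau(u,v,w)-sD_uD_vD_w\beta(x)}$, where $D_u\beta(x)=\beta(x+u)-\beta(x)$. For fixed $x$ and $w$, this mean has the form
\[
J=\Exp_{u,v}\,\alpha_1(u)\alpha_2(v)\alpha_3(u+v)\,\omega^{\sigma(u,v)},\qquad\sigma=\tau(\cdot,\cdot,w),\quad|\alpha_i|=1.
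\]
We use the symmetry argument of Green and Tao~\cite{GT}. Apply Cauchy--Schwarz in $u$, which duplicates $v$ into $v,v'$, and substitute $u=z-v-v'$. For fixed $z$, the result is the mean of $\omega^{\sigma(v,v')-\sigma(v',v)}$ times a function of $v$ and a function of $v'$, both of modulus one. So $|J|^2\le3^{-\rank\tau'(\cdot,\cdot,w)/2}$, and~\eqref{eq:rank} completes the proof.
\end{proof}

\begin{proposition}\label{pr:count}
There is a constant $C_1$ such that the following holds for large $j$. For $a<b<c\le j$, let $g_{abc}\colon Y^3\to\F_3^6$ satisfy $\|\omega^{\xi\cdot g_{abc}}\|_\square^8\le\delta=3^{-C_1j^2}$ for all $\xi\ne0$. For independent uniform $y_1,\dots,y_j\in Y$, the array $(g_{abc}(y_a,y_b,y_c))_{a<b<c}$ takes any prescribed value with probability at most $3^{-0.95j^3}$.
\end{proposition}
\begin{proof}
Expose the $y_a$ in order, maintaining a set $I$ of exposed indices, initially empty. Call $I$ \emph{regular} if the following hold for all nonzero families of coefficients $\xi$:
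\begin{enumerate}
\item[(i)] for all unexposed $b<c$, the function $\Phi(y,z)=\omega^{\sum_{i\in I}\xi_i\cdot g_{ibc}(y_i,y,z)}$ has $\|\Phi\|_\square^4\le\delta^{1/4}$;
\item[(ii)] for all unexposed $c$, we have $\bigl|\Exp_z\omega^{\sum_{i<i'\in I}\xi_{ii'}\cdot g_{ii'c}(y_i,y_{i'},z)}\bigr|\le\delta^{1/32}$.
\end{enumerate}
After exposing $y_a$, add $a$ to $I$ if $I\cup\{a\}$ is regular, and otherwise \emph{skip} $a$. Thus $I$ is always regular.

Condition on $y_1,\dots,y_{a-1}$. A new condition of type (i) has $\xi_a\ne0$. By Cauchy--Schwarz, $\Exp_{y_a}\|\Phi\|_\square^4\le\|\omega^{\xi_a\cdot g_{abc}}\|_\square^4\le\delta^{1/2}$, so it fails with probability at most $\delta^{1/4}$. A new condition of type (ii) concerns $\Exp_z\Phi(y_a,z)\alpha(z)$, where $|\alpha|=1$ and $\Phi$ satisfies (i) for the old set with $b=a$. By Cauchy--Schwarz its mean square is at most $\|\Phi\|_\square^2\le\delta^{1/8}$, so it fails with probability at most $\delta^{1/16}$. There are $3^{O(j^2)}$ conditions, so $a$ is skipped with probability at most $\delta^{1/32}$ if $C_1$ is large. The probability of more than $j/100$ skips is then at most $2^j\delta^{j/3200}\le3^{-j^3}$.

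By (ii) with $c=a$ and Fourier inversion, $y_a$ gives the prescribed values with all pairs from $I$ with conditional probability at most
\[
3^{-6\binom{|I|}2}+\delta^{1/32}\le2\cdot3^{-6\binom{|I|}2}.
\]
As long as there have been at most $j/100$ skips, $|I|\ge a-1-j/100$. Multiplying over $a$, the prescribed array occurs with at most $j/100$ skips with probability at most $3^{-(0.99j)^3+O(j^2)}$. Adding the two bounds proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:odd}]
Fix a small constant $\varepsilon>0$. Say that $B\colon\F_3^j\times Y\to\F_3$ \emph{predicts} an admissible $X$ if $B(u,Xu)=f_X(u)$ for all but an $\varepsilon$ fraction of the $u$. Take a protocol of cost $\ell$, reduce its error to $\varepsilon/6$, and let Bob make his three tests. Fixing the coins by averaging gives $2^{O(\ell)}$ functions $B$ that together predict at least half of the admissible maps. It remains to show that one function $B$ predicts only a $2^{-\Omega(j^3)}$ fraction of them.

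Choose a random basis $v_1,\dots,v_j$ of $\F_3^j$, put $y_a=Xv_a$, and define
\[
g_{abc}(x,y,z)=\Bigl(\theta^\pi(x,y,z)-\partial B\bigl((v_a,x),(v_b,y),(v_c,z)\bigr)\Bigr)_{\pi\in S_3}.
\]
Suppose that $B$ predicts $X$. Each of the seven nonempty sums of $v_a,v_b,v_c$ is a uniform nonzero vector. By~\eqref{eq:third}, $g_{abc}(y_a,y_b,y_c)=0$ except with probability $14\varepsilon$. So we can fix a basis such that, for at least half of the predicted $X$, at most a $28\varepsilon$ fraction of the entries of the array are nonzero. For small $\varepsilon$, there are at most $3^{0.01j^3}$ such arrays.

Only one term of $\partial B$ involves all of $x,y,z$, and it is a function of $x+y+z$. So for large $C$, Proposition~\ref{pr:box} supplies the hypothesis of Proposition~\ref{pr:count}. For a uniform linear map $X$, the $y_a$ are independent and uniform. Hence $X$ is admissible and predicted by $B$ with probability at most $2\cdot3^{-0.94j^3}$. By~\eqref{eq:adm}, this is at most a $2\cdot3^{-0.1j^3}$ fraction of the admissible maps. Therefore $\ell=\Omega(j^3)=\Omega(m^3)$.
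\end{proof}

\begin{corollary}
$R^1(\MEMB_G)$ is $\Theta(m^2)$ for the symmetric group $S_m$, $\Theta(m^3)$ for $\GL_m(\F_3)$, and $\Theta(m^4)$ for $\GL_m(\F_2)$.
\end{corollary}
\begin{proof}
The Sylow $2$-subgroups of $S_m$ and $\GL_m(\F_3)$ have order $2^{O(m)}$, so $\kappa=O(m^2)$ for both. All three upper bounds now follow from Theorem~\ref{th:upper}. The group $S_m$ contains a product of $\lfloor m/4\rfloor$ dihedral groups of order $8$, which maps onto $\Heis_{\lfloor m/4\rfloor}(\Z_2)$. The $3\times3$ block unitriangular matrices with $k\times k$ blocks over $\F_2$, modulo corners of trace zero, form $\Heis_{k^2}(\Z_2)$. Theorems~\ref{th:lower} and~\ref{th:odd} give the lower bounds.
\end{proof}

\end{document}
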